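\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\di}{{\rm d}}

\begin{document}

\title{\bf A proof of the cycle rank conjecture\\ for the metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected graph $G$ satisfies $\dim(G)\le Z(G)+c(G)$, where $\dim(G)$, $Z(G)$ and $c(G)$ are the metric dimension, the zero forcing number and the cyclomatic number of $G$. This is the cycle rank conjecture of Eroh, Kang and Yi. We also prove that $\dim(G)\le\dim(T)+c(G)$ for every spanning tree $T$ of $G$, which answers a question of Bousquet, Deschamps, Parreau and Pelayo. Both bounds are sharp.

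\medskip
\noindent {\em Keywords:} Metric dimension; Cyclomatic number; Zero forcing number; Doubly resolving set

\medskip
\noindent {\em 2020 MSC:} 05C12; 05C38
\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are finite, simple and connected, and have at least two vertices. We write $\di_G(x,y)$, or just $\di(x,y)$, for the distance between vertices $x$ and $y$ of a graph $G$. A vertex $s$ {\em distinguishes} $x$ and $y$ if $\di(x,s)\ne\di(y,s)$. A set $S\subseteq V(G)$ is a {\em metric generator} if any two distinct vertices are distinguished by a member of $S$. The least size of a metric generator is the {\em metric dimension} $\dim(G)$, a parameter due to Slater \cite{Sl} and to Harary and Melter \cite{HM}. The set $S$ is {\em doubly resolving} \cite{Ca} if, for all distinct $x,y$, the difference $\di(x,s)-\di(y,s)$ is not constant on $S$. The least size of such a set is denoted by $\psi(G)$.

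The metric dimension of a tree is well understood, so one would like to know how much each additional cycle can cost. The number of independent cycles is measured by the {\em cyclomatic number}, or {\em cycle rank},
$$
c(G)=|E(G)|-|V(G)|+1.
$$
Eroh, Kang and Yi \cite{EKY} approached this question through zero forcing \cite{AIM}. Colour a set $U$ of vertices black and the others white. Whenever a black vertex has exactly one white neighbour, it may {\em force} that neighbour to become black. If all vertices can be made black in this way, then $U$ is a {\em zero forcing set}. The least size of a zero forcing set is denoted by $Z(G)$. The following statement is known as the cycle rank conjecture.

\begin{con}[\cite{EKY}]\label{conj}
Every graph $G$ satisfies $\dim(G)\le Z(G)+c(G)$.
\end{con}

Bousquet, Deschamps, Parreau and Pelayo asked whether a similar bound holds with respect to an arbitrary spanning tree.

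\begin{problem}[\cite{BDPP}]\label{prob}
Does $\dim(G)\le\dim(T)+c(G)$ hold for every graph $G$ and every spanning tree $T$ of $G$?
\end{problem}

Both inequalities are known for trees and unicyclic graphs \cite{EKY}, and Conjecture~\ref{conj} is known for cacti \cite{BDPP,SScacti}. For general graphs, both were obtained in \cite{BDPP} with $6c(G)$ in place of $c(G)$. Lu, Ye and Zhu \cite{LYZ} showed that $\psi(G)\le 2c(G)+1$ when $G$ has no leaves. Building on their method, Chakraborty, Foucaud and Hakanen \cite{CFH} proved a bound which gives both inequalities with $2c(G)$ in place of $c(G)$. To our knowledge, this is the best general result so far. The coefficient $2$ also appears for the mixed metric dimension, where edges have to be distinguished as well. Chen and Ma \cite{CM} recently completed the proof that this parameter is at most $2c(G)$ plus the number of leaves when $G$ is not a cycle, and they determined the extremal graphs in \cite{CM2}.

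Our main result is the following theorem.

\begin{thm}\label{main}
Let $G$ be a graph, and let $U\subseteq V(G)$ satisfy one of the following conditions:
\begin{itemize}
\item[\rm(a)] $V(G)$ can be partitioned into paths, each of which has an end in $U$;
\item[\rm(b)] $U$ is a metric generator of some connected spanning subgraph of $G$.
\end{itemize}
Then $U$ can be extended to a metric generator of $G$ by adding at most $c(G)$ vertices. In particular, for every spanning tree $T$ of $G$,
$$
\dim(G)\le Z(G)+c(G)\qquad\text{and}\qquad \dim(G)\le\dim(T)+c(G).
$$
\end{thm}

Thus Conjecture~\ref{conj} is true and Problem~\ref{prob} has a positive answer. The same proof gives bounds in terms of the block structure. Let $e(G)$ be the number of end-blocks of $G$ if $G$ has a cut-vertex, and let $e(G)=2$ otherwise.

\begin{thm}\label{blocks}
Every graph $G$ satisfies
$$
\dim(G)\le c(G)+e(G)-1\qquad\text{and}\qquad\psi(G)\le c(G)+e(G).
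$$
In particular, $\dim(G)\le c(G)+1$ if $G$ is $2$-connected.
\end{thm}

As an application, we confirm the vertex versions of two conjectures on leafless graphs from \cite{SSleafless,KSS}; see Corollary~\ref{leafless}.

We borrow two ideas from earlier work. One is to charge the chosen vertices to the edges outside a breadth-first search tree, as in \cite{LYZ,CFH}. The other is to handle pendant parts of a graph through a doubly resolving set of the remainder, as Poisson and Zhang \cite{PZ} did for unicyclic graphs. The constructions in \cite{LYZ,CFH} take both ends of every edge outside the tree, and this accounts for the coefficient $2$. We take one vertex for each such edge. An arbitrary breadth-first search tree then no longer works, and the main task is to choose a suitable one. We do so by an ordering argument followed by an exchange argument.

\section{Preliminaries}

A set $U\subseteq V(G)$ is a {\em support} of $G$ if, for every vertex $w$, each component of $G-w$ meets $U$. Note that a support contains all leaves of $G$.

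Throughout this section we fix a graph $G$ and a root $r\in V(G)$. The {\em level} of a vertex $x$ is $\lambda(x)=\di(r,x)$. An edge is {\em flat} if its ends have the same level. Every other edge is written as an {\em arc} $(p,z)$ with $\lambda(z)=\lambda(p)+1$. We call $p$ the {\em tail} of this arc and a {\em parent} of $z$, and we call $z$ its {\em head} and a {\em child} of $p$. A step from a parent to a child is {\em forward}, and the reverse step is {\em backward}. Let $D(x)$ be the set of vertices reachable from $x$ by forward steps, including $x$ itself. If $t\in D(x)$, then $t$ is a {\em descendant} of $x$ and $x$ is an {\em ancestor} of $t$. For a set $C$ of vertices, put $D(C)=\bigcup_{x\in C}D(x)$.

For vertices $x$ and $s$, define
$$
\sigma(x,s)=\lambda(x)+\di(x,s)-\lambda(s).
$$
This is the minimum, over all walks from $x$ to $s$, of the number of flat edges plus twice the number of backward steps. The minimum is attained exactly by the shortest paths. In particular $\sigma(x,s)\ge0$, with equality if and only if $s\in D(x)$. Suppose that $r\in S$ and $\di(x,s)-\di(y,s)=k$ for all $s\in S$. Then
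\begin{equation}\label{shift}
\lambda(x)=\lambda(y)+k\qquad\text{and}\qquad\sigma(x,s)=\sigma(y,s)+2k\quad\text{for all }s\in S.
\end{equation}

Suppose that each level has been linearly ordered. We use the word {\em precedes} only for vertices of the same level. For $z\ne r$, let $\pi_0(z)$ be the first parent of $z$. For a vertex $y$, let $F_0(y)$ be the set of vertices whose first ancestor of level $\lambda(y)$ is $y$.

\begin{lemma}\label{order}
Let $U$ be a support of $G$. The levels can be ordered so that the following hold.
\begin{itemize}
\item[\rm(i)] If $x$ precedes $y$, then $\pi_0(x)$ precedes or equals $\pi_0(y)$. Moreover, $F_0(y)$ is the vertex set of the subtree rooted at $y$ in the spanning tree formed by the arcs $(\pi_0(z),z)$.
\item[\rm(ii)] If $y\ne r$ and $F_0(y)\cap U=\emptyset$, then there is an edge $tt'$ with $t\in F_0(y)$ such that either $t'\notin D(\pi_0(y))$, or $t'$ is a descendant of a vertex preceding $y$.
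\item[\rm(iii)] If $U=\{r,v\}$ and $v\in F_0(y)$, then $y$ is the first vertex of its level.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that level $i$ has been ordered. To list the vertices of level $i+1$, go through the vertices $w$ of level $i$ in order, and repeat the following step as long as $w$ has an unlisted child. Let $R$ be the set of proper descendants of $w$ which are not descendants of a listed vertex of level $i+1$. This set is nonempty. If $R$ meets $U$, choose $t\in R\cap U$. Otherwise $R$ is not a union of components of $G-w$, so we can choose an edge $tt'$ with $t\in R$ and $t'\notin R\cup\{w\}$. In both cases, list next a child $y$ of $w$ with $t\in D(y)$. It has not been listed before, because $t\in R$.

In this step we have $\pi_0(y)=w$ and $t\in F_0(y)$. This proves (ii) and the first assertion of (i). By that assertion and induction on $j$, the first ancestor of level $\lambda(t)-j$ of any vertex $t$ is $\pi_0^j(t)$. This gives the rest of (i).

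For (iii), suppose that $i<\lambda(v)$ and that the first vertex $w$ of level $i$ is an ancestor of $v$. The first set $R$ used for level $i+1$ is $D(w)\setminus\{w\}$, which meets $U$ exactly in $v$. So the first vertex of level $i+1$ is an ancestor of $v$, and (iii) follows by induction.
\end{proof}

We now describe the sets that will serve as generators. A {\em frame} is a triple $(U,P,\pi)$ such that:
\begin{itemize}
\item $U$ is a set of vertices containing $r$;
\item $P$ is a set of vertices outside $U$, called {\em peaks}, each of which has degree two and has two parents;
\item $\pi$ assigns to each vertex $z\notin P\cup\{r\}$ one of its parents.
\end{itemize}
Peaks have no children, so the arcs $(\pi(z),z)$ form a tree $F$ on $V(G)\setminus P$, rooted at $r$. Let $F(x)$ be the vertex set of its subtree rooted at $x$. An arc $(p,z)$ with $z\notin P$ and $p\ne\pi(z)$ is a {\em cross arc}. Let $I(x)$ be the set of tails of the cross arcs whose heads lie in $F(x)$. Counting the edges of $G$ gives
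\begin{equation}\label{count}
c(G)=|P|+\#\{\text{cross arcs}\}+\#\{\text{flat edges}\}.
\end{equation}

Fix, independently of the frame, a set $N$ containing all but one vertex of each component of the spanning subgraph formed by the flat edges. Every flat edge has an end in $N$, and $|N|$ is at most the number of flat edges.

A vertex is {\em marked} if it lies in $U\cup N$ or is the tail of a cross arc. No peak is marked. A vertex $x$ is {\em dark} if $D(x)$ contains no marked vertex. A forward path starting at a dark vertex uses no cross arc, and so
\begin{equation}\label{dark}
D(x)\setminus P=F(x)\qquad\text{for every dark vertex }x\notin P.
\end{equation}
The tail of a cross arc is a {\em top tail} if none of its proper descendants is marked. We select one vertex for each cross arc, as follows.
\begin{itemize}
\item If $p$ is a top tail, select $p$ for one of the cross arcs with tail $p$, and select the head for each of the others.
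\item If $(p,z)$ is a cross arc and $p$ is not a top tail, select $z$ if $z$ is dark, and select $p$ otherwise.
\end{itemize}
Let $S$ consist of $U\cup P\cup N$ and the selected vertices. Its members are the {\em landmarks} of the frame. By \eqref{count},
\begin{equation}\label{size}
|S\setminus U|\le c(G).
\end{equation}
The landmarks have the following three properties.
\begin{itemize}
\item[(S1)] If $x$ is not dark, then $D(x)$ contains a marked landmark.
\item[(S2)] If $(p,z)$ is a cross arc and $z$ is not dark, then $p\in S$.
\item[(S3)] If $(p,z)$ is a cross arc, $z$ is dark and $z\notin S$, then $p$ is a top tail, $p\in S$, and all other cross arcs with tail $p$ have their heads in $S$.
\end{itemize}
Indeed, a marked vertex of largest level in $D(x)$ lies in $U\cup N$ or is a top tail, which gives (S1). The other two properties are immediate from the selection rules. Finally, let $Q$ be the set of landmarks that have a marked proper descendant.

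In Lemmas~\ref{common}--\ref{unequal}, the frame is fixed.

\begin{lemma}\label{common}
If distinct vertices $a,b$ of the same level have a marked common descendant, then $Q\cap D(a)\ne Q\cap D(b)$.
\end{lemma}

\begin{proof}
Let $q$ be such a descendant, and let $z$ be an ancestor of $q$ of least level in $D(a)\cap D(b)$. Then $z$ has a parent in $D(a)\setminus D(b)$ and a parent in $D(b)\setminus D(a)$. Since $z$ is not dark, it is not a peak, so at least one of these two parents is the tail of a cross arc with head $z$. By (S2) this parent is a landmark, and it has $q$ as a proper descendant. Hence it belongs to $Q$.
\end{proof}

Call a vertex $x\notin P$ {\em quiet} if $x$ is dark, $F(x)$ contains no landmark, and no flat edge has an end in $D(x)$. The root is not quiet.

\begin{lemma}\label{quiet}
Let $x$ be a quiet vertex.
\begin{itemize}
\item[\rm(i)] If $s\notin D(x)$, then $\sigma(x,s)\ge2$. If $\sigma(x,s)=2$, then $s$ is a descendant of $\pi(x)$, of a vertex in $I(x)$, or of a vertex outside $F(x)$ which is a parent of a peak in $D(x)$.
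\item[\rm(ii)] Every $p\in I(x)$ is a top tail and a landmark, and $\sigma(x,p)=2$. Only one cross arc with tail $p$ has its head outside $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s\notin D(x)$. On a shortest path from $x$ to $s$, consider the first step which is not forward. It starts at some $t\in D(x)$, so it is a backward step to a parent $t'$ of $t$. Thus $\sigma(x,s)\ge2$. If equality holds, then all later steps are forward, so $s\in D(t')$ and hence $t'\notin D(x)$. By \eqref{dark}, either $t=x$ and $t'=\pi(x)$, or $t'\in I(x)$, or $t$ is a peak.

(ii) There is a cross arc $(p,z)$ with $z\in F(x)$. The vertex $z$ is dark and is not a landmark, so (S3) applies. A walk through $z$ shows that $\sigma(x,p)\le2$. Since $p$ is marked, $p\notin D(x)$, and equality follows from (i).
\end{proof}

The next two lemmas describe the pairs on which $S$ fails.

\begin{lemma}\label{equal}
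Suppose that no landmark distinguishes the distinct vertices $x$ and $y$. Then $\lambda(x)=\lambda(y)$, and:
\begin{itemize}
\item[\rm(i)] $x$ and $y$ are quiet;
\item[\rm(ii)] every peak in $D(x)\cup D(y)$ has one parent in $F(x)$ and one in $F(y)$;
\item[\rm(iii)] $I(x)\subseteq D(\pi(y))$ and $I(y)\subseteq D(\pi(x))$;
\item[\rm(iv)] $Q\cap D(\pi(x))=Q\cap D(\pi(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{shift}, we have $\lambda(x)=\lambda(y)$ and $\sigma(x,s)=\sigma(y,s)$ for all $s\in S$. In particular,
\begin{equation}\label{same}
S\cap D(x)=S\cap D(y).
\end{equation}
If $x$ or $y$ were not dark, then by (S1) and \eqref{same} they would have a marked common descendant. Lemma~\ref{common} would then contradict \eqref{same}. So both are dark. Neither is a landmark, so neither is a peak. The sets $F(x)$ and $F(y)$ are disjoint, and by \eqref{dark} and \eqref{same} they contain no landmark. Peaks are landmarks, so (ii) also follows from \eqref{dark} and \eqref{same}.

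Suppose that a flat edge has an end in $D(x)$. This end is not a peak, so it lies in $F(x)$. The other end is then a vertex $t'\in N$, and $\sigma(x,t')=1$ because $x$ is dark. Choose a landmark $q$ of least level with $\sigma(x,q)=1$. A shortest path from $x$ to $q$ consists of forward steps and one flat edge, which starts in $F(x)$. As we have just seen, this edge ends at a landmark $t'$ with $\sigma(x,t')=1$. Since $q\in D(t')$, the choice of $q$ gives $t'=q$. So a flat edge joins $q$ to $F(x)$. As $\sigma(x,\cdot)$ and $\sigma(y,\cdot)$ agree on $S$, the same argument shows that a flat edge joins $q$ to $F(y)$. Thus two vertices outside $N$ are connected by flat edges, contrary to the choice of $N$. By symmetry, (i) holds.

Let $p\in I(x)$. By Lemma~\ref{quiet}(ii), $p$ is a landmark and $\sigma(y,p)=\sigma(x,p)=2$. By Lemma~\ref{quiet}(i) and (ii) above, $p$ is a descendant of $\pi(y)$, of some $p'\in I(y)$, or of a vertex in $F(x)$. The last case is impossible, as $p$ is marked and $x$ is dark. In the second case $p=p'$, because $p'$ is a top tail. Then $p$ is the tail of two cross arcs with heads outside $S$, contrary to Lemma~\ref{quiet}(ii). So $p\in D(\pi(y))$, and (iii) follows by symmetry.

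Finally, let $s\in Q\cap D(\pi(y))$. Then $\sigma(y,s)\le2$, and $s\notin D(y)$ since $y$ is dark. Hence $\sigma(x,s)=\sigma(y,s)=2$. Having a marked proper descendant, $s$ is a descendant neither of a top tail nor of a vertex in $F(y)$. So $s\in D(\pi(x))$ by Lemma~\ref{quiet}. By symmetry, (iv) holds.
\end{proof}

\begin{lemma}\label{unequal}
Let $U$ be a support of $G$. Suppose that $\di(x,s)-\di(b,s)=k>0$ for all $s\in S$. Then $\lambda(b)=\lambda(x)-1$, the vertex $x$ is quiet, $D(x)$ contains no peak, $b\notin P$, and
$$
\emptyset\ne I(x)\subseteq D(b),\qquad Q\cap D(\pi(x))=Q\cap D(b).
$$
\end{lemma}

\begin{proof}
By \eqref{shift}, $\sigma(x,s)=\sigma(b,s)+2k\ge2$ for all $s\in S$. So $D(x)$ contains no landmark. In particular it contains no peak, and $x$ is dark by (S1). If a flat edge had an end in $D(x)$, its other end would be a landmark $s$ with $\sigma(x,s)\le1$. Hence $x$ is quiet.

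A vertex of largest level in $D(x)$ is not in $U$, so it is not a leaf. All its neighbours are its parents, so it is the head of a cross arc. Thus $I(x)\ne\emptyset$. For each $p\in I(x)$, Lemma~\ref{quiet}(ii) gives $2=\sigma(b,p)+2k$. Therefore $k=1$ and $p\in D(b)$. It follows that $\lambda(b)=\lambda(x)-1$, and that $b\notin P$ because $b$ has a marked descendant.

Let $s\in Q$. If $s\in D(\pi(x))$, then $\sigma(x,s)\le2$ and so $s\in D(b)$. If $s\in D(b)$, then $\sigma(x,s)=2$. Since $s$ is not a descendant of a top tail, Lemma~\ref{quiet} gives $s\in D(\pi(x))$.
\end{proof}

It remains to choose $\pi$ so that these situations cannot occur. A {\em trap} at a vertex $w$ is a nonempty set $C$ of children of $w$ in the tree $F$ such that:
\begin{itemize}
\item[(T1)] every vertex of $C$ is dark, and no flat edge has an end in $D(C)$;
\item[(T2)] the two parents of any peak in $D(C)$ lie in $F(x)$ and $F(x')$, respectively, for some distinct $x,x'\in C$;
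\item[(T3)] $I(x)\subseteq D(w)$ for every $x\in C$.
\end{itemize}

\begin{lemma}\label{notrap}
Let $(U,P,\pi)$ be a frame in which $U$ is a support of $G$ and $\pi$ is the restriction of the map $\pi_0$ from Lemma~\ref{order}. Then the frame has no trap.
\end{lemma}

\begin{proof}
Suppose that $C$ is a trap at $w$, and let $y$ be its first vertex. By \eqref{dark} and (T2), the set $D(C)$ consists of the sets $F(x)=F_0(x)\setminus P$ with $x\in C$, together with peaks having both parents in these sets. So no vertex of $D(C)$ is a descendant of a vertex preceding $y$. Also $D(C)\subseteq D(w)$.

Since $y$ is dark, $F_0(y)\cap U=\emptyset$. Let $tt'$ be an edge given by Lemma~\ref{order}(ii). Then $t\in D(y)$ and, by the previous paragraph, $t'\notin D(C)$. Hence $t$ is not a peak, and $t'$ is not a child of $t$. By (T1), $t'$ is a parent of $t$. It is not a descendant of a vertex preceding $y$, since $t$ is not. So $t'\notin D(w)$. In particular $t'\ne\pi(t)$, and thus $t'\in I(y)$. This contradicts (T3).
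\end{proof}

A {\em link} of a frame is a cross arc or a peak. The {\em ends} of a cross arc are its tail and its head, and the {\em ends} of a peak are its two parents. The {\em height} of a link is the level of the last common vertex of the paths in $F$ from $r$ to its two ends. Let $\Lambda(\pi)$ be the sum of the heights of all links.

\begin{lemma}\label{exchange}
Let $(U,P,\pi)$ be a frame without traps, in which $U$ is a support of $G$ and $P$ consists of all vertices outside $U$ that have degree two and two parents. Suppose that there are a quiet vertex $x$ and a vertex $b\notin P$ of level $\lambda(x)-1$, with $b\ne\pi(x)$, such that:
\begin{itemize}
\item[\rm(a)] $\emptyset\ne I(x)\subseteq D(b)$;
\item[\rm(b)] $Q\cap D(\pi(x))=Q\cap D(b)$;
\item[\rm(c)] every peak in $D(x)$ has one parent in $F(x)$ and one in $F(b)$.
\end{itemize}
Then there is a frame $(U,P,\pi')$ without traps such that $\Lambda(\pi')>\Lambda(\pi)$.
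\end{lemma}

\begin{proof}
Put $w=\pi(x)$.

\medskip
{\bf Claim 1.} $I(x)\subseteq F(b)$.

Let $p\in I(x)$. By (a), there is a forward path from $b$ to $p$, and it contains no peak. Suppose that it uses a cross arc $(p',z')$. Then $z'$ is not dark, so $p'\in Q$ by (S2). By (b), we have $p'\in D(w)$. Hence $p$ is a marked common descendant of $w$ and $b$, and Lemma~\ref{common} contradicts (b). So the path lies in $F$, which proves the claim.

\medskip
Among the cross arcs with head in $F(x)$, choose $(p,z)$ with $\lambda(z)$ least, and put $p_0=\pi(z)\in F(w)$. Every vertex of $F(x)$ of level less than $\lambda(z)$ has just one parent. So $w$ is the only ancestor of $p_0$ of level $\lambda(b)$, and
\begin{equation}\label{pzero}
p_0\notin D(b).
\end{equation}
Define $\pi'(z)=p$, and let $\pi'$ agree with $\pi$ elsewhere. By Claim~1, the new tree $F'$ is obtained from $F$ by moving $F(z)$ from the subtree of $w$ into the subtree of $b$. The links are unchanged, except that the cross arc $(p,z)$ is replaced by $(p_0,z)$.

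\medskip
{\bf Claim 2.} Every link of $\pi$ with an end in $F(z)$ has its other end in $F(b)$. There is such a link $L$ different from $(p,z)$.

As $z$ is dark, $F(z)$ contains no tail of a cross arc. The first assertion thus follows from Claim~1 and (c). Let $m$ be a vertex of largest level in $D(z)$. It is not in $U$, so it is not a leaf, and all its neighbours are its parents. If $m$ has degree two, then it is a peak and we take $L=m$. Otherwise $m$ lies in $F(z)$ and is the head of at least two cross arcs, one of which differs from $(p,z)$. This proves the claim.

\medskip
Let $h$ be the level of the last common vertex of the paths in $F$ from $r$ to $w$ and to $b$. Then $h<\lambda(b)$. Under $\pi$, all links with an end in $F(z)$ have height $h$. Under $\pi'$, the new cross arc $(p_0,z)$ has height $h$. The other links with an end in $F(z)$, among them $L$, have both ends in $F'(b)$ and so have height at least $\lambda(b)$. All remaining links keep their heights. Therefore $\Lambda(\pi')>\Lambda(\pi)$.

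It remains to show that $\pi'$ has no trap. Suppose that $C$ is a trap for $\pi'$ at a vertex $w'$.

\medskip
\noindent{\bf Case 1.} $z\notin D(C)$.

Then $p\notin D(C)$. Since $p$ is the only vertex that can have lost its mark, each $x'\in C$ is also dark for $\pi$. By \eqref{dark}, we have $F(x')=D(x')\setminus P=F'(x')$. The maps $\pi$ and $\pi'$ agree on these sets. So $C$ is a trap for $\pi$, a contradiction.

\medskip
\noindent{\bf Case 2.} $z\in D(x')$ for some $x'\in C$.

Then $z\in F'(x')$ by \eqref{dark}. Applying (T3) to the cross arc $(p_0,z)$ gives $p_0\in D(w')$. The vertices $w'$, $x'$ and $b$ all lie on the path in $F'$ from $r$ to $z$. If $\lambda(w')\ge\lambda(b)$, then $p_0\in D(w')\subseteq D(b)$, contrary to \eqref{pzero}. Hence $\lambda(x')\le\lambda(b)$ and $F'(b)\subseteq F'(x')$. So both ends of $L$ lie in $F'(x')$. This contradicts (T1) if $L$ is a cross arc, and it contradicts (T2) if $L$ is a peak.
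\end{proof}

\section{Proof of the Main Result}

We first prove two extension theorems for supports and then combine them.

\begin{thm}\label{double}
Every support $U$ of a graph $G$ can be extended to a doubly resolving set of $G$ by adding at most $c(G)$ vertices.
\end{thm}

\begin{proof}
Choose a root $r\in U$, and let $P$ consist of all vertices outside $U$ that have degree two and two parents. By Lemma~\ref{notrap}, there is a frame $(U,P,\pi)$ without traps. Choose one with $\Lambda(\pi)$ as large as possible, and let $S$ be its set of landmarks. In view of \eqref{size}, it suffices to show that $S$ is doubly resolving. If it is not, then one of the following two cases occurs.

\medskip
\noindent{\bf Case 1.} For some vertices $x,b$, the difference $\di(x,s)-\di(b,s)$ is a positive constant on $S$.

Apply Lemma~\ref{unequal}. If $b=\pi(x)$, then $\{x\}$ is a trap at $b$. If $b\ne\pi(x)$, then Lemma~\ref{exchange} contradicts the maximality of $\Lambda(\pi)$.

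\medskip
\noindent{\bf Case 2.} Some distinct vertices $x,y$ are distinguished by no landmark.

Choose such a pair of least level, and apply Lemma~\ref{equal}. Put $w=\pi(x)$ and $b=\pi(y)$. If $w=b$, then $\{x,y\}$ is a trap at $w$. Hence $w\ne b$. If $I(x)\ne\emptyset$, then $x$ and $b$ satisfy the hypotheses of Lemma~\ref{exchange}, since $F(y)\subseteq F(b)$. This contradicts the maximality of $\Lambda(\pi)$. So $I(x)=\emptyset$, and likewise $I(y)=\emptyset$.

Together with Lemma~\ref{equal}(i) and (ii), this shows that $wx$ and $by$ are the only edges leaving the set $K=D(x)\cup D(y)$. Let $s\in S$. If $s\in K$, then $s$ is a peak which descends from both $w$ and $b$, so $\di(w,s)=\di(b,s)$. Now let $s\notin K$. A shortest path from $s$ to $x$ cannot pass through $y$, as $\di(x,s)=\di(y,s)$. So it enters $K$ through $wx$, and $\di(x,s)=\di(w,s)+1$. Similarly $\di(y,s)=\di(b,s)+1$, and again $\di(w,s)=\di(b,s)$. Thus no landmark distinguishes $w$ and $b$, contrary to the choice of $x$ and $y$.
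\end{proof}

\begin{thm}\label{chain}
If $\{r,v\}$ is a support of a graph $G$, then $\{r\}$ can be extended to a metric generator of $G$ by adding at most $c(G)$ vertices.
\end{thm}

\begin{proof}
Take $r$ as the root, and order the levels by applying Lemma~\ref{order} to the support $\{r,v\}$. Let $S$ be the set of landmarks of the frame $(\{r\},\emptyset,\pi_0)$. In view of \eqref{size}, it suffices to show that $S$ is a metric generator.

Suppose that no landmark distinguishes the distinct vertices $x$ and $y$. They have the same level, and we may assume that $x$ precedes $y$. By Lemma~\ref{equal}, the vertex $y$ is quiet and $I(y)\subseteq D(\pi_0(x))$. There are no peaks, so $D(y)=F_0(y)$ by \eqref{dark}. This set does not contain $r$, and by Lemma~\ref{order}(iii) it does not contain $v$.

Let $tt'$ be an edge given by Lemma~\ref{order}(ii). Then $t'\notin F_0(y)=D(y)$. Since $y$ is quiet, $t'$ is a parent of $t$. It is not a descendant of a vertex preceding $y$, because $t\in F_0(y)$. Hence $t'\notin D(\pi_0(y))$, and therefore $t'\in I(y)\subseteq D(\pi_0(x))$. It follows that $\pi_0(x)\ne\pi_0(y)$, so $\pi_0(x)$ precedes $\pi_0(y)$ by Lemma~\ref{order}(i). But $t$ is a descendant of $\pi_0(x)$, whereas $t\in F_0(y)\subseteq F_0(\pi_0(y))$. This is a contradiction.
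\end{proof}

Let $U$ be a nonempty set of vertices of $G$. A {\em pocket} at a vertex $w$ is a component of $G-w$ disjoint from $U$; we identify it with its vertex set. We call $U$ an {\em anchor} of $G$ if there is at most one pocket at each vertex $w$, and every pocket $K$ at $w$ contains a vertex $v$ such that $\{w,v\}$ is a support of $G[K\cup\{w\}]$.

\begin{thm}\label{anchor}
Every anchor $U$ of a graph $G$ can be extended to a metric generator of $G$ by adding at most $c(G)$ vertices.
\end{thm}

\begin{proof}
Let $K$ and $K'$ be pockets at distinct vertices $w$ and $w'$. Suppose that $w'\in K$. Then $G-K$ is connected, avoids $w'$ and meets $U$, so it is disjoint from $K'$. Hence $K'\subsetneq K$. Symmetrically, $w\in K'$ implies $K\subsetneq K'$. If $w'\notin K$ and $w\notin K'$, then $G[K\cup\{w\}]$ is connected, avoids $w'$ and is not contained in $K'$, so $K\cap K'=\emptyset$.

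Let $K_1,\ldots,K_m$ be the inclusion-maximal pockets, with $K_j$ a pocket at $w_j$. By the above, they are pairwise disjoint, and $w_1,\ldots,w_m$ are distinct vertices of
$$
G_0=G-(K_1\cup\cdots\cup K_m).
$$
Put $G_j=G[K_j\cup\{w_j\}]$ for $1\le j\le m$. The graphs $G_0,\ldots,G_m$ are connected, distances in them agree with distances in $G$, and $c(G)=\sum_{j=0}^m c(G_j)$.

Suppose that $G_0$ has at least two vertices. If a component $K$ of $G_0-w$ were disjoint from $U$, then $K$ together with the sets $K_j$ for which $w_j\in K$ would be a pocket of $G$ contained in no maximal pocket. So $U$ is a support of $G_0$. By Theorem~\ref{double}, $G_0$ has a doubly resolving set $S_0\supseteq U$ with $|S_0\setminus U|\le c(G_0)$. If $G_0$ is a single vertex, put $S_0=U$. For $1\le j\le m$, Theorem~\ref{chain} gives a set $S_j\subseteq K_j$ with $|S_j|\le c(G_j)$ such that $S_j\cup\{w_j\}$ is a metric generator of $G_j$. The set $S=S_0\cup\cdots\cup S_m$ contains $U$ and at most $c(G)$ other vertices.

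For $x\in V(G)$, put $\bar x=x$ if $x\in V(G_0)$, and $\bar x=w_j$ if $x\in K_j$. Suppose that no vertex of $S$ distinguishes $x$ and $y$. Then
$$
\di(\bar x,s)-\di(\bar y,s)=\di(y,\bar y)-\di(x,\bar x)\qquad\text{for all }s\in S_0.
$$
By the choice of $S_0$, we get $\bar x=\bar y$, and hence $\di(x,\bar x)=\di(y,\bar y)$. If this distance is zero, then $x=y$. Otherwise $x$ and $y$ lie in the same $K_j$ and are distinguished by no vertex of $S_j\cup\{w_j\}$, so again $x=y$. Thus $S$ is a metric generator of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{anchor}, it suffices to show that $U$ is an anchor. Let $w$ be a vertex at which there is a pocket, and let $W$ be the union of all pockets at $w$. Every path from $U$ to $W$ passes through $w$. We claim that $G[W\cup\{w\}]$ has a Hamiltonian path starting at $w$.

Assume (a). Every path of the partition which meets $W$ contains $w$, so there is only one such path. Traverse it from an end in $U$. It avoids $W$ until it reaches $w$, and afterwards it stays in one component of $G-w$. So its part starting at $w$ is the required path.

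Assume (b), and let $H$ be the spanning subgraph. For all $u\in U$ and $t\in W$, we have $\di_H(u,t)=\di_H(u,w)+\di_H(w,t)$. Hence the vertices of $W$ have pairwise distinct distances from $w$ in $H$. Choose $t\in W$ with $\di_H(w,t)$ largest, so that $|W|\le\di_H(w,t)$. A shortest path in $H$ from $w$ to $t$ lies in $W\cup\{w\}$, and therefore it contains all of $W$. This proves the claim.

By the claim, $W$ is a single pocket. If $v$ is the other end of the Hamiltonian path, then $\{w,v\}$ is a support of $G[W\cup\{w\}]$. So $U$ is an anchor.

Finally, let $U$ be a zero forcing set, and fix a sequence of forces that makes all vertices black. Each vertex outside $U$ is forced exactly once, and each vertex forces at most once. The edges used by the forces thus partition $V(G)$ into paths starting in $U$, so (a) holds. This gives $\dim(G)\le Z(G)+c(G)$. Applying (b) to a smallest metric generator of $T$ gives $\dim(G)\le\dim(T)+c(G)$.
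\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
If $G$ has a cut-vertex, form $U_0$ by taking from each end-block one vertex which is not a cut-vertex of $G$. Otherwise, let $U_0$ consist of any two vertices. Then $U_0$ is a support of size $e(G)$, and Theorem~\ref{double} gives the bound on $\psi(G)$.

Fix $v\in U_0$ and put $U=U_0\setminus\{v\}$. Every pocket for $U$ contains $v$, so there is at most one pocket at each vertex. Let $K$ be a pocket at $w$, and let $w'\in K$. A component of $G[K\cup\{w\}]-w'$ which does not contain $w$ is a pocket at $w'$, so it contains $v$. Hence $\{w,v\}$ is a support of $G[K\cup\{w\}]$. Thus $U$ is an anchor, and Theorem~\ref{anchor} gives the bound on $\dim(G)$.
\end{proof}

Sedlar and \v{S}krekovski \cite{SSleafless} conjectured the inequality in the next corollary. The leafless cacti and the Theta graphs attaining it are determined in \cite{SSleafless} and \cite{KSS}, respectively, and Knor, Sedlar and \v{S}krekovski \cite{KSS} conjectured that there are no other extremal graphs.

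\begin{cor}\label{leafless}
If $G$ has no leaves and is not a cycle, then $\dim(G)\le 2c(G)-1$. Equality is possible only if $G$ is a cactus or a Theta graph.
\end{cor}

\begin{proof}
We have $c(G)\ge2$, and by Theorem~\ref{blocks} it suffices to compare $e(G)$ with $c(G)$. If $G$ is $2$-connected, then $e(G)=2\le c(G)$, with equality only for Theta graphs. Otherwise every end-block contains a cycle, so $e(G)\le c(G)$. In this case equality forces every end-block to be a cycle and every other block to be an edge, so $G$ is a cactus.
\end{proof}

\begin{example}
Let $G_k$ consist of $k$ cycles of length four and two pendant edges, all sharing one vertex. As noted in \cite{BDPP}, we have $\dim(G_k)=2k+1$, $Z(G_k)=k+1$ and $c(G_k)=k$, and $G_k$ has a spanning tree of metric dimension $k+1$. So both bounds in Theorem~\ref{main} are attained for every value of the cyclomatic number. The graphs $K_{2,n}$ with $n\ge2$ attain both bounds in Theorem~\ref{blocks}.

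The coefficient of $c(G)$ cannot be lowered even if the most favourable spanning tree is used. Take disjoint four-cycles $a_ix_ib_iy_i$ for $1\le i\le k$, and add the edges $b_ia_{i+1}$ for $1\le i<k$. Every metric generator of the resulting graph $G$ meets each pair $\{x_i,y_i\}$, so $\dim(G)\ge k=c(G)$. Every spanning tree of $G$ is a path from $a_1$ to $b_k$ with pendant edges at distinct vertices, and so has $\{a_1,b_k\}$ as a metric generator.
\end{example}

\begin{remark}
Let $\alpha(G)$ be the least size of an anchor of $G$. The proof of Theorem~\ref{main}, with $H=G$, shows that every metric generator is an anchor. Hence
$$
\alpha(G)\le\dim(G)\le\alpha(G)+c(G).
$$
Moreover, the extensions in this paper can be found in polynomial time. Only the choice of $\pi$ in Theorem~\ref{double} needs comment. Start from the frame of Lemma~\ref{notrap}, and apply Lemma~\ref{exchange} as long as the landmarks are not doubly resolving. Each step increases the nonnegative integer $\Lambda(\pi)$, which never exceeds $c(G)|V(G)|$.
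\end{remark}

\end{document}
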